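\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\title{Graphon hitting times: Hamiltonicity and higher connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sample a graph from a graphon $W$ and reveal its edges in random order. Gacit\'ua Fuentes, Kiwi and Pavez-Sign\'e showed that, under the necessary conditions on $W$, this process becomes connected when its minimum degree reaches one. They conjectured the corresponding statements for $k$-connectivity and for Hamiltonicity. We prove both conjectures in stronger forms. Whenever $G(n,W)$ is asymptotically almost surely Hamiltonian, the process contains $k$ edge-disjoint Hamilton cycles as soon as its minimum degree is $2k$, for every fixed $k$. Moreover, connectivity equals minimum degree at every step until a positive proportion of the edges has been revealed, and we determine this proportion exactly. We also characterize the graphons whose connectivity transition is sharp. Finally, we show that a conjecture of Hladk\'y and Viswanathan on a related process is false in general, but true under the degree condition needed for connectivity. The proofs apply to dense weighted host graphs, and require neither a spectral gap nor a linear minimum degree.
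\end{abstract}

\section{Introduction}\label{sec:intro}
In the binomial random graph, connectivity and Hamiltonicity are governed by the vertices of smallest degree. This paper asks how far the same principle extends to inhomogeneous random graphs.

A \emph{graphon} is a symmetric measurable function $W\colon[0,1]^2\to[0,1]$. To generate $G(n,W)$, give the vertices $v\in[n]$ independent uniform \emph{types} $X_v\in[0,1]$, and then join each pair $uv$ independently with probability $W(X_u,X_v)$. With $\lambda$ denoting Lebesgue measure, put
\[
d_W(x):=\int_0^1W(x,y)\,dy,\qquad g_W(t):=\lambda\{x:d_W(x)\le t\},\qquad d_*:=\operatorname*{ess\,inf}d_W.
\]
Three conditions on $W$ will be relevant.
\begin{enumerate}[label=(\roman*)]
\item\label{c1} $W$ is \emph{connected}: if $0<\lambda(A)<1$, then $W$ has positive integral over $A\times([0,1]\setminus A)$.
\item\label{c2} $g_W(t)/t\to0$ as $t\to0$.
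\item\label{c3} There are no disjoint sets $A,B$ with $\lambda(A)=a\in(0,1/2]$ and $\lambda(B)=1-2a$ such that $W=0$ almost everywhere on $A\times(A\cup B)$.
\end{enumerate}
Hladk\'y and Viswanathan~\cite{HV} proved that $G(n,W)$ is asymptotically almost surely (a.a.s.)\ connected if and only if \ref{c1} and \ref{c2} hold. Garbe, Hladk\'y and Piga~\cite{GHP} proved that it is a.a.s.\ Hamiltonian if and only if \ref{c1}--\ref{c3} hold; see also~\cite[Section~5]{GKP}.

\subsection{The random graph process and hitting times}
Write $\delta(G)$ and $\kappa(G)$ for the minimum degree and the vertex connectivity of a graph $G$. An $n$-vertex graph has property $\cA_k$ if it contains $\lfloor k/2\rfloor$ Hamilton cycles and, when $k$ is odd, a matching of size $\lfloor n/2\rfloor$, all edge-disjoint. Suppose that the edges of $K_n$ are revealed in random order. At the first moment when $\delta\ge k$, the graph is a.a.s.\ $k$-connected, by Bollob\'as and Thomason~\cite{BT}. For fixed $k$ it a.a.s.\ has property $\cA_k$, by Bollob\'as and Frieze~\cite{BF}. The case $k=2$ is the theorem of Bollob\'as~\cite{Bol} and of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS}.

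Several other host graphs have been studied. Johansson~\cite{Joh1} and Alon and Krivelevich~\cite{AK} treated Hamilton cycles in hosts of minimum degree at least $(1/2+\eps)n$, and Wang~\cite{Wang} obtained a bipartite analogue. Chen, Chen, Im and Wang~\cite{CCIW} treated regular graphs with a sufficiently large spectral ratio. Diskin and Geisler~\cite{DG} considered $k$-connectivity in sparse regular hosts. Johansson~\cite{Joh2} proved the $\cA_k$ theorem for weighted hosts whose random walk has non-trivial eigenvalues $o(1)$ and whose minimum and average degrees are comparable. A graph sampled from a general graphon satisfies none of these hypotheses. It may have large sets with no edges between them, and its minimum degree may be $o(n)$.

In the \emph{$W$-random graph process}, we sample $G\sim G(n,W)$, order its edges uniformly at random, and let $G_m$ consist of the first $m$ of them. Let $\tau_k$, $\tau_{k\text{-conn}}$ and $\tau_{\mathrm{Ham}}$ be the first $m$ at which $G_m$ has minimum degree at least $k$, is $k$-connected, and is Hamiltonian, respectively. Each is $+\infty$ if there is no such $m$. Our starting point is the following result.

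\begin{theorem}[Gacit\'ua Fuentes, Kiwi and Pavez-Sign\'e~{\cite[Theorem~1.4]{GKP}}]\label{thm:old}
If $W$ satisfies \ref{c1} and \ref{c2}, then a.a.s.\ $\tau_{1\text{-conn}}=\tau_1<+\infty$.
\end{theorem}

The paper~\cite{GKP} ends with three problems: to extend Theorem~\ref{thm:old} to $k$-connectivity (Conjecture~5.1), to extend it to Hamiltonicity (Conjecture~5.2), and to decide when the transition is sharp.

\subsection{Our contributions}
We solve all three problems. The first result contains Conjecture~5.2 of~\cite{GKP} as the case $k=2$.

\begin{theorem}\label{thm:ham}
Let $W$ satisfy \ref{c1}--\ref{c3} and let $k\ge1$ be fixed. Then a.a.s.\ $\tau_k<+\infty$ and $G_{\tau_k}$ has property $\cA_k$. In particular, a.a.s.\ $\tau_{\mathrm{Ham}}=\tau_2<+\infty$.
\end{theorem}

By~\cite{GHP}, the last conclusion fails if any of the three hypotheses fails.

For connectivity we can follow all values of $k$ at once. Let $\kappa_W$ be the infimum of $1-\lambda(A)-\lambda(B)$ over disjoint sets $A,B$ of positive measure with $W=0$ almost everywhere on $A\times B$, and let $\kappa_W:=1$ if there are no such sets. Define
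\[
\rho_W:=1\quad\text{if }d_*=0,\qquad\qquad \rho_W:=\min\{1,\kappa_W/d_*\}\quad\text{if }d_*>0.
\]

\begin{theorem}\label{thm:conn}
Let $W$ satisfy \ref{c1} and \ref{c2}. Then $\rho_W>0$, and the following hold for fixed $\rho\in(0,1]$.
\begin{enumerate}[label=(\alph*)]
\item If $\rho<\rho_W$, then a.a.s.\ $\kappa(G_m)=\delta(G_m)$ for all $m\le\rho\,e(G)$.
\item If $\rho>\rho_W$, then a.a.s.\ $\kappa(G_m)<\delta(G_m)$ for all $m$ with $\rho\,e(G)\le m\le e(G)$.
\end{enumerate}
In particular, for every fixed $k$, a.a.s.\ $\tau_{k\text{-conn}}=\tau_k<+\infty$.
\end{theorem}

The last sentence contains Theorem~\ref{thm:old} and Conjecture~5.1 of~\cite{GKP}. Part (b) does occur: the indicator of $[0,0.55]^2\cup[0.45,1]^2$ has $\rho_W=2/11$.

Next, let $\cL(C):=\int_0^1e^{-Cd_W(x)}\,dx$ be the Laplace transform of the degree distribution. A sufficient condition on $\cL$ for a sharp transition was given in~\cite[Proposition~4.9]{GKP}. We obtain an exact criterion.

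\begin{theorem}\label{thm:sharp}
Let $W$ satisfy \ref{c1} and \ref{c2}. There is a deterministic sequence $m_n$ with $\tau_1/m_n\to1$ in probability if and only if $\cL(2C)/\cL(C)\to0$ as $C\to\infty$. In that case, for every fixed $k$ we have $\tau_k/(nC_n)\to\|W\|_1/2$ in probability, where $C_n$ is defined by $n\cL(C_n)=1$.
\end{theorem}

Hladk\'y and Viswanathan~\cite{HV} introduced a different process, the \emph{$W$-edge-incremental process}. After the types are sampled, each step adds a missing pair $uv$ with probability proportional to $W(X_u,X_v)$. Once no missing pair has positive weight, missing pairs are added uniformly. Their conjecture, as recorded in~\cite[Section~1.2]{GKP}, is that for every connected $W$ and fixed $k$ the hitting times of $k$-connectivity and of minimum degree $k$ coincide a.a.s.

\begin{theorem}\label{thm:incr}
Fix $k\ge1$ and consider the $W$-edge-incremental process.
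\begin{enumerate}[label=(\alph*)]
\item If $W$ satisfies \ref{c1} and \ref{c2}, then a.a.s.\ the first graph of minimum degree $k$ is $k$-connected. If \ref{c3} also holds, this graph a.a.s.\ has property $\cA_k$.
\item There is a connected graphon for which, with probability bounded away from zero, the first graph of minimum degree $k$ is disconnected.
\end{enumerate}
\end{theorem}

We treat both processes through one result about deterministic hosts. Let $V:=[n]$, and let $w=w_n\colon V^2\to[0,1]$ be symmetric and zero on the diagonal. Write $w(A,B):=\sum_{a\in A,b\in B}w(a,b)$, $d(v):=w(v,V)$ and $d(S):=w(S,V)$. Let $d_1\le\dots\le d_n$ be the values $d(v)$ in increasing order. Each pair $uv$ carries an independent Poisson process of rate $w(u,v)$, and $H_t$ is the graph of those pairs that have a point in $[0,t]$. Consider the following properties of the sequence $(w_n)$, in which the inequalities are required for all large $n$.
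\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} For every $K$ there is $\gamma>0$ such that $d_i\ge Ki$ for all $i\le\gamma n$.
\item\label{P2} For every $\gamma>0$ there is $\nu>0$ such that $w(A,V\setminus A)\ge\nu n^2$ whenever $\gamma n\le|A|\le(1-\gamma)n$.
\item\label{P3} For every $\gamma>0$ there is $\nu>0$ such that $w(A,B)\ge\nu n^2$ for all sets $A,B$, not necessarily disjoint, with $|A|,|B|\ge\gamma n$ and $|A|+|B|\ge n$.
\end{enumerate}

\begin{theorem}\label{thm:host}
Suppose that \ref{P1} holds.
\begin{enumerate}[label=(\alph*)]
\item If \ref{P2} holds, there is $c>0$ such that a.a.s.\ $\kappa(H_t)=\delta(H_t)$ for all $t\le c$.
\item If \ref{P3} holds and $k$ is fixed, then a.a.s.\ the first $H_t$ of minimum degree $k$ has property $\cA_k$.
\end{enumerate}
\end{theorem}

Property \ref{P3} is a form of the robust expansion of K\"uhn, Osthus and Treglown~\cite{KOT}. Graphs of minimum degree at least $(1/2+\eps)n$ satisfy \ref{P1} and \ref{P3}, so Theorem~\ref{thm:host}(b) includes the results of~\cite{Joh1,AK} for such hosts.

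As in~\cite{GKP}, we control low degrees through a Laplace transform. Two further ideas are needed. The first is that, throughout the relevant time range, a small vertex set either expands well or contains a vertex far from all its other vertices. The second concerns P\'osa rotations~\cite{Posa}. These produce linearly many endpoints, but the host may have no edges with which to close the resulting paths. Steering the endpoints is difficult because rotations reverse parts of the path. Krivelevich, Lee and Sudakov~\cite{KLS} deal with this by tracking intervals, and Johansson~\cite{Joh2} by mixing of alternating walks. We instead plant many two-edge paths in advance. A rotation at the centre of one of them produces one of its two leaves, and we arrange that either leaf will do.

\subsection{Organization}
Section~\ref{sec:low} contains the Laplace estimates and the expansion lemma. The two parts of Theorem~\ref{thm:host} are proved in Sections~\ref{sec:conn} and~\ref{sec:ham}. Section~\ref{sec:graphon} deduces the results on graphons, and Section~\ref{sec:open} lists open problems. Throughout, $n$ is large and $N(S)$ denotes the set of vertices outside $S$ with a neighbor in $S$.

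\section{Low degrees: Laplace transforms and expansion}\label{sec:low}
In Sections~\ref{sec:low}--\ref{sec:ham} the weights are deterministic and satisfy \ref{P1}. Define
\[
\Lambda(t):=\sum_{v\in V}e^{-td(v)}.
\]
The number of isolated vertices of $H_t$ has mean $\Lambda(t)$ and second factorial moment at most $e^t\Lambda(t)^2$. Also, $1-e^{-y}\ge(1-y)y$ gives $\EE\,\eta^{\deg(v)}\le e^{-(1-\eta)(1-t)td(v)}$ in $H_t$, for $\eta,t\in(0,1)$. The second moment method and Markov's inequality therefore yield
\begin{equation}\label{eq:mindeg}
\PP(\delta(H_t)=0)\ge\frac{\Lambda(t)}{1+e^t\Lambda(t)},\qquad
\PP(\delta(H_t)<k)\le\eta^{-k}\Lambda\big((1-\eta)(1-t)t\big).
\end{equation}

The next lemma is the finite counterpart of the estimate $C\cL(C)\to0$ from~\cite[Lemma~3.1]{GKP}.

\begin{lemma}\label{lem:laplace}
For every $\eps>0$ there is $M$ such that, for large $n$, we have $t\Lambda(t)\le\eps$ for all $t\ge M/n$.
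\end{lemma}
\begin{proof}
With $K$ and $\gamma$ as in \ref{P1}, we have $\Lambda(t)\le\sum_{i\ge1}e^{-Kti}+ne^{-K\gamma nt/2}$. Hence $t\Lambda(t)\le1/K+nt\,e^{-K\gamma nt/2}$. Choose $K$ large, and then $M$ large.
\end{proof}

We now fix a time scale. Put
\[
\theta:=\frac1{48},\qquad \sigma:=\frac{\sqrt{\log n}}n,\qquad \eps_n:=\sup_{t\ge\sigma}t\Lambda(t),\qquad h:=\eps_n^{-1/10},\qquad t_+:=\eps_n^{1/2}.
\]
Lemma~\ref{lem:laplace} gives $\eps_n\to0$. Since $\Lambda(t)\ge ne^{-nt}$, we have $\eps_n\ge e^{-\sqrt{\log n}}$, and so $h\le\sqrt n$. Define $t_0$ by $\Lambda(t_0)=h$. Then $\frac{\log n}{2n}\le t_0\le\eps_n/h\le t_+$. By \eqref{eq:mindeg}, for every fixed $k$, a.a.s.
\begin{equation}\label{eq:window}
\delta(H_{t_0})=0\qquad\text{and}\qquad\delta(H_{t_+})\ge k.
\end{equation}
For the second assertion we used $\Lambda(t_+/3)\le3\eps_n/t_+\to0$. The ratio $t_+/t_0$ may be unbounded, so we use the grid
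\[
t_j:=(1+\theta)^jt_0\quad(j\ge-1),\qquad \cJ:=\{j\ge0:t_j\le t_+\}.
\]
Note that $\sigma=o(t_{-1})$.

\subsection{Expansion of small sets}
A vertex $v\in S$ is \emph{solitary in $S$}, with respect to a given graph, if its distance from every other vertex of $S$ is at least three.

\begin{lemma}\label{lem:expand}
For every $K$ there is $\gamma>0$ with the following property. Let $Z^*\subseteq V$ be a deterministic set with $w(v,Z^*)\le\theta d(v)$ for all $v$. Then a.a.s., for every $j\in\cJ$ and every non-empty $S$ with $|S|\le\gamma n$, either
\[
|N_{H_{t_{j-1}}}(S)\setminus Z^*|\ge K|S|,
\]
or some vertex is solitary in $S$ with respect to $H_{t_{j+1}}$.
\end{lemma}

\begin{proof}
Write $t:=t_{j-1}$ and $t':=t_{j+1}$, so that $t'\le2t$. Fix $S$ and put $s:=|S|$. Let $m_x:=w(x,S)\le s$ for $x\notin S$, and let $Q_u:=|N_{H_u}(S)\setminus Z^*|$. If $us\le\theta$, then
\begin{equation}\label{eq:onex}
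\EE\,\theta^{\mathbf 1\{x\in N_{H_u}(S)\}}=1-(1-\theta)(1-e^{-um_x})\le1-(1-2\theta)um_x.
\end{equation}
Moreover, $\sum_{x\notin S\cup Z^*}m_x\ge(1-\theta)d(S)-s^2$. By independence over $x$,
\begin{equation}\label{eq:mgf}
\EE\,\theta^{Q_u}\le\exp\big(s-(1-3\theta)u\,d(S)\big).
\end{equation}
We shall also use that $\sum_{|S|=s}e^{-ud(S)}\le\Lambda(u)^s/s!\le(e\Lambda(u)/s)^s$ for all $u>0$.

\medskip\noindent\textbf{Sets with $s>\theta/t'$.}
Take $u:=\theta/(2s)$, so that $u<t$. By \eqref{eq:mgf}, the probability that some $s$-set has $Q_u<Ks$ is at most
\[
\Big(e^2\theta^{-K}\frac{\Lambda(u/2)}s\Big)^s=\Big(4e^2\theta^{-K-1}\cdot\frac u2\Lambda(u/2)\Big)^s.
\]
As $u/2\ge\theta/(4\gamma n)$, Lemma~\ref{lem:laplace} makes this at most $2^{-s}$ when $\gamma$ is small. The event does not depend on $j$, and every relevant $s$ exceeds $\theta/(2t_+)\to\infty$. So a.a.s.\ all these sets satisfy the first alternative.

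\medskip\noindent\textbf{Sets with $s\le\theta/t'$.}
Let $D_0$ count the Poisson points in $[0,t']$ on pairs inside $S$. For $x\notin S$, let $D_x$ count those on pairs between $x$ and $S$. Put
\[
E:=D_0+\sum_{x\notin S}(D_x-1)^+.
\]
Suppose that no vertex is solitary in $S$. Then each vertex of $S$ lies on an edge inside $S$ or is adjacent to some $x\notin S$ with $D_x\ge2$. Such an $x$ has at most $D_x\le2(D_x-1)$ neighbors in $S$. Hence $E\ge s/2$.

Let $b:=\theta/(st')\ge1$. The variable $D_x$ is Poisson with mean $t'm_x$, and $bt'm_x\le\theta$. Thus
\[
\EE\big[b^{(D_x-1)^+}-1\big]\le\sum_{i\ge2}\frac{b^{i-1}(t'm_x)^i}{i!}\le\theta t'm_x.
\]
So inserting the factor $b^{(D_x-1)^+}$ into the expectation in \eqref{eq:onex}, with $u=t$, increases it by at most $\theta t'm_x$. Also $\EE\,b^{D_0}\le e^{bt's^2}\le e^s$. Multiplying over all $x\notin S$, and using $\sum_xm_x\le d(S)$ and $t'\le2t$, we obtain
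\[
\EE\big[\theta^{Q_t}b^E\big]\le\exp\big(2s-(1-5\theta)t\,d(S)\big).
\]
Note that $(1-5\theta)t\ge(1-6\theta)t_j=7t_j/8$. By Markov's inequality, the probability that some $s$-set has both $Q_t<Ks$ and $E\ge s/2$ is at most
\[
\Big(e^3\theta^{-K}b^{-1/2}\,\frac{\Lambda(7t_j/8)}s\Big)^s\le\big(Ct_j^{1/2}\Lambda(7t_j/8)\big)^s,
\]
where $C=C(K)$. H\"older's inequality gives
\[
\Lambda(7t_j/8)\le\Lambda(t_j)^{3/4}\Lambda(t_j/2)^{1/4}\le h\,t_j^{-1/4}.
\]
The probability is therefore at most $(Ch\,t_j^{1/4})^s$. Its sum over $s\ge1$ and $j\in\cJ$ is $O(h\,t_+^{1/4})=O(\eps_n^{1/40})=o(1)$.
\end{proof}

\begin{corollary}\label{cor:peel}
Suppose that the conclusion of Lemma~\ref{lem:expand} holds, and let $H_{t_{j-1}}\subseteq\Gamma\subseteq H_{t_{j+1}}$ with $j\in\cJ$. Then for every graph $F$ of maximum degree at most $\Delta\le K$, every $Z\subseteq Z^*$ and every $S$ with $|S|\le\gamma n$,
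\begin{equation}\label{eq:peel}
|N_{\Gamma-F}(S)\setminus Z|\ge\sum_{v\in S}\min\big\{|N_{\Gamma-F}(v)\setminus Z|,\,K-\Delta\big\}.
\end{equation}
Here $\Gamma-F$ is obtained from $\Gamma$ by deleting the edges of $F$.
\end{corollary}
\begin{proof}
Use induction on $|S|$. Under the first alternative of the lemma, deleting $F$ removes at most $\Delta|S|$ neighbors. If instead $v$ is solitary in $S$, then $N_{\Gamma-F}(S)$ is the disjoint union of $N_{\Gamma-F}(v)$ and $N_{\Gamma-F}(S\setminus\{v\})$.
\end{proof}

\subsection{Edges between large sets}
Orient each edge of $H_\sigma$ independently and uniformly at random.

\begin{lemma}\label{lem:edges}
A.a.s.\ the following hold.
\begin{enumerate}[label=(\alph*)]
\item For all $A,B\subseteq V$ with $w(A,B)\ge n^2(\log n)^{-1/8}$, at least $n(\log n)^{1/4}$ arcs of $H_\sigma$ go from $A$ to $B$.
\item $H_\sigma$ has at most $\sqrt n$ cycles of length at most $\log\log n$.
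\end{enumerate}
\end{lemma}
\begin{proof}
The number of arcs in (a) is a sum of independent indicators, with mean at least $\sigma w(A,B)/3\ge n(\log n)^{3/8}/3$. Apply Chernoff's bound and a union bound over the $4^n$ pairs of sets. The expected number of cycles in (b) is at most $\sum_{l\le\log\log n}(n\sigma)^l=n^{o(1)}$, so Markov's inequality applies.
\end{proof}

We use (a) in the following form: if only $O(n)$ arcs go from $A$ to $B$, then $w(A,B)=o(n^2)$.

\section{Connectivity and minimum degree}\label{sec:conn}
When the minimum degree is large, we must also rule out pairs of vertices with almost the same neighborhood.

\begin{lemma}\label{lem:twins}
For every fixed $T>0$ there is $\beta>0$ such that a.a.s.\ the following holds for all $t\in[t_0,T]$. If two vertices $u,v$ have $q\ge6$ common neighbors in $H_t$, then $|N_{H_t}(u)\triangle N_{H_t}(v)|>\beta q$.
\end{lemma}

\begin{proof}
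Put $c:=e^{-3T}$ and define $\beta$ by $4^\beta=1+c/(8T)$. Fix $u,v$ and a time $t=2^it_0\le T$, where $i\ge0$. Let $I$ count the common neighbors of $u$ and $v$ in $H_{2t}$. Let $L$ count the vertices $x\ne u,v$ for which one of $xu,xv$ lies in $H_t$ while the other does not lie in $H_{2t}$. If the pair $u,v$ violates the statement at some time in $[t,2t]$, then $I\ge6$ and $L\le\beta I$.

Write $m_x:=w(x,u)+w(x,v)$. The vertex $x$ is counted by $I$ with probability at most $2t^2m_x$, and by $L$ with probability at least $ctm_x$. It is never counted by both. With $a:=1+c/(8t)$, independence over $x$ gives
\[
\EE\big[a^I2^{-L}\big]\le\exp\Big(-\frac{ct}4\big(d(u)+d(v)-2\big)\Big).
\]
Since $a\ge4^\beta$, a violation forces $a^I2^{-L}\ge a^{I/2}\ge(c/(8t))^3$. By Markov's inequality, some pair has a violation in $[t,2t]$ with probability $O(t^3\Lambda(ct/4)^2)=O(t\eps_n^2)$. The sum over $i$ is $O(\eps_n^2)=o(1)$.
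\end{proof}

\begin{proposition}\label{prop:conn}
For every fixed $T>0$ there is $\gamma>0$ such that a.a.s.\ the following holds for all $t\le T$. If $\kappa(H_t)<\delta(H_t)$, then there is a partition $V=A\cup B\cup D$ with
\[
|A|,|B|>\gamma n,\qquad |D|<\delta(H_t),\qquad w(A,B)<n^2(\log n)^{-1/8}.
\]
\end{proposition}

\begin{proof}
Take $\beta$ from Lemma~\ref{lem:twins} and an integer $K\ge7$ with $2/(K-1)\le\beta$. Take $\gamma$ from Lemma~\ref{lem:expand}. Assume the conclusions of these lemmas, with $Z^*=\emptyset$. Assume also the conclusion of Lemma~\ref{lem:edges}, and \eqref{eq:window} with $k=K$.

Suppose that $\kappa(H_t)<\delta:=\delta(H_t)$. Then $t>t_0$, and there is a partition $V=A\cup B\cup D$ with $1\le|A|\le|B|$, $|D|<\delta$ and no edge of $H_t$ between $A$ and $B$. The bound on $w(A,B)$ follows from Lemma~\ref{lem:edges}. Assume for a contradiction that $|A|\le\gamma n$.

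We claim that $|N_{H_t}(A)|\ge K|A|$. If $t\le t_+$, choose $j\in\cJ$ with $t_j<t\le t_{j+1}$. A vertex solitary in $A$ would have at least $\delta$ neighbors in $D$, so the first alternative of Lemma~\ref{lem:expand} holds. If $t>t_+$, apply Corollary~\ref{cor:peel} to $\Gamma=H_{t_+}$, which has minimum degree at least $K$, with $F$ and $Z$ empty. This proves the claim.

Consequently $|A|<\delta/K$. Also $|A|\ge2$, because $|D|<\delta$. The neighborhoods of two vertices $u,v\in A$ each have size at least $\delta$, and they lie in $A\cup D$, which has size less than $(1+1/K)\delta$. So their intersection has size $q>(1-1/K)\delta\ge6$. Their symmetric difference has size less than $2\delta/K\le\beta q$. This contradicts Lemma~\ref{lem:twins}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:host}(a)]
Apply Proposition~\ref{prop:conn} with $T=1$, and let $\nu\le1$ be given by \ref{P2} for this $\gamma$. A partition as in the proposition satisfies $\nu n^2\le w(A,V\setminus A)\le o(n^2)+|D|n$, so $\delta(H_t)>\nu n/2$. For $c:=\nu/4$, however, a.a.s.\ $\delta(H_c)\le\nu n/2$.
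\end{proof}

\section{Hamilton cycles}\label{sec:ham}
In this section we prove Theorem~\ref{thm:host}(b). Fix $k$, and put $\ell:=\lceil k/2\rceil$ and $K:=k+3$. Let $\gamma\le1/10$ be small enough for Lemma~\ref{lem:expand}, and such that $d_i\ge8i$ for all $i\le\gamma n$. For a constant $\nu>0$ define
\[
\cN(A):=\{v\in V:w(v,A)\ge\nu n\}.
\]
We fix $\nu\le\gamma/3$ so small that
\begin{equation}\label{eq:robust}
|\cN(A)|\ge\min\{|A|+\nu n,\ (1-\gamma/4)n\}\qquad\text{whenever }|A|\ge\gamma n/4.
\end{equation}
This is possible by \ref{P3}. Indeed, if \eqref{eq:robust} fails, then $B:=V\setminus\cN(A)$ has $|B|>\gamma n/4$, $|A|+|B|>(1-\nu)n$ and $w(A,B)<\nu n^2$. Adding at most $\nu n+1$ vertices to $B$ then gives $|A|+|B|\ge n$ and $w(A,B)<3\nu n^2$, which contradicts \ref{P3} for small $\nu$.

Let $r:=\lceil1/\nu\rceil$. For $x\in V$ and $0\le s<r$, define
\[
B_0(x):=\{y:w(x,y)\ge\gamma/2\},\qquad B_{s+1}(x):=\cN(\cN(B_s(x))).
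\]
Call $x$ \emph{heavy} if $d(x)\ge\gamma n$. At most $\gamma n/8$ vertices are not heavy. A heavy vertex $x$ has $|B_0(x)|\ge\gamma n/2$, so \eqref{eq:robust} gives
\begin{equation}\label{eq:Br}
|B_r(x)|\ge(1-\gamma/4)n.
\end{equation}
We shall hold one end $x$ of a path fixed and move the other end through $B_r(x),B_{r-1}(x),\dots,B_0(x)$.

\subsection{Planting cherries}
A \emph{cherry} is a path $aza'$, with \emph{centre} $z$ and \emph{leaves} $a,a'$. Put $\mu:=\theta\nu/100$. Place each vertex independently in a set $Z_1$ with probability $\mu$, in a set $Z_2$ with probability $\theta/4$, and otherwise in neither. Let $Z^*:=Z_1\cup Z_2$. By Chernoff's bound, a.a.s.\ the following hold.
\begin{itemize}
\item $|Z_1|\le2\mu n$.
\item $w(v,Z^*)\le\theta d(v)$ for all $v$. The failure probability here is at most $\Lambda(\theta/6)=o(1)$.
\item For each of the $O(n)$ sets $B$ of the form $B_s(x)$ or $\cN(B_s(x))$, and each $v\in\cN(B)$, we have $w(v,B\cap Z_1)\ge\mu\nu n/2$ and $w(v,B\cap Z_2)\ge\theta\nu n/8$.
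\end{itemize}
Fix sets $Z_1,Z_2$ with these properties. From now on they are deterministic.

\begin{lemma}\label{lem:cherry}
There is a constant $\alpha\in(0,\nu]$ such that a.a.s.\ $H_\sigma[Z^*]$ contains a family of at most $2\mu n$ vertex-disjoint cherries, each with a color in $[\ell]$, with the following property. For all $i\in[\ell]$, $0\le s<r$, $x\in V$ and $y\in B_{s+1}(x)$,
\[
\sum_z w(y,z)\ge\alpha n,
\]
where $z$ ranges over the centres of the cherries of color $i$ that have both leaves in $B_s(x)$.
\end{lemma}

\begin{proof}
Process the vertices $z\in Z_1$ in turn. Expose the Poisson points in $[0,\sigma]$ on the pairs between $z$ and the unused vertices of $Z_2$. If there are at least two points, and the first two lead to distinct vertices $a,a'$, add $aza'$ to the family with a uniformly random color. No pair is examined twice, and at most $4\mu n\le\theta\nu n/16$ vertices of $Z_2$ are ever used.

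Fix $i,s,x,y$ and put $B:=B_s(x)$. If $z\in\cN(B)$, then $z$ sends weight at least $\theta\nu n/16$ to the unused vertices of $B\cap Z_2$, out of a total weight of at most $n$. Recall that $n\sigma\to\infty$. So, whatever happened earlier, $z$ becomes the centre of a cherry of color $i$ with both leaves in $B$ with probability at least $p:=(\theta\nu/16)^2/(2\ell)$.

Since $y\in\cN(\cN(B))$, we have $w(y,\cN(B)\cap Z_1)\ge\mu\nu n/2$. The sum in the lemma therefore dominates a sum of independent $[0,1]$-valued variables with mean at least $p\mu\nu n/2$. With $\alpha:=p\mu\nu/4$, it falls below $\alpha n$ with probability $e^{-\Omega(n)}$. A union bound over the $O(n^2)$ choices finishes the proof.
\end{proof}

We always use the family constructed in this proof. Set $\beta:=\alpha/(10r)$.

\subsection{The base graph}
We follow the usual practice of exposing the edges at vertices of small degree first; compare~\cite{Bol,BF,Joh2}. Let $\tau$ be the first time at which $\delta(H_t)\ge k$. Fix $j\in\cJ$, and let $Y$ be the set of vertices with fewer than $K$ neighbors outside $Z^*$ in $H_{t_{j-1}}$. Let $\mathcal F_j$ be generated by all points in $[0,t_{j-1}]$, all points on pairs meeting $Y$, and the random orientation and colors.

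Vertices outside $Y$ already have degree at least $k$ at time $t_{j-1}$. So $\mathcal F_j$ determines whether $t_j<\tau\le t_{j+1}$, and in that case it determines $\tau$ and the graph
\[
\Gamma:=H_{t_{j-1}}\cup\{e\in H_\tau:e\cap Y\ne\emptyset\}.
\]
This graph has minimum degree at least $k$. Let $\mathcal E_j\in\mathcal F_j$ be the event that $t_j<\tau\le t_{j+1}$, that the conclusions of Lemmas~\ref{lem:edges} and~\ref{lem:cherry} hold, and that $\Gamma$ satisfies \eqref{eq:peel} for all admissible $F,Z,S$. The events $\mathcal E_j$ are disjoint, and by \eqref{eq:window} and Corollary~\ref{cor:peel}, a.a.s.\ one of them occurs. It thus suffices to condition on an outcome of $\mathcal F_j$ in $\mathcal E_j$, and to show that $H_\tau$ has property $\cA_k$ with probability $1-o(1)$, uniformly.

At most $Kn$ arcs of $H_\sigma$ go from $Y$ to $V\setminus Z^*$. Hence $(1-\theta)d(Y)\le w(Y,V\setminus Z^*)=o(n^2)$, and \ref{P1} gives $|Y|=o(n)$. For each $v\in Y$ choose $k$ neighbors in $\Gamma$. Discard every cherry that contains a vertex of $Y$ or a chosen neighbor. Only $o(n)$ cherries are discarded, and from now on \emph{cherry} means one of those that remain.

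We work in rounds $i=1,\dots,\ell$. Before round $i$ we have found $i-1$ edge-disjoint Hamilton cycles, which avoid the edges of all cherries of color at least $i$. Let $F$ consist of the edges of these cycles and of the cherries of color greater than $i$. Its maximum degree is at most $2\ell\le K-2$. Let $Z$ be the vertex set of the cherries of color $i$. The edges of these cherries lie in $\Gamma-F$.

In $\Gamma-F$, a vertex outside $Y$ has at least two neighbors outside $Z$, and a vertex of $Y$ has at least $k-2(i-1)\ge1$. Let $U\subseteq Y$ be the set of vertices with exactly one such neighbor. Then $U$ is empty unless $k$ is odd and $i=\ell$. By \eqref{eq:peel},
\begin{equation}\label{eq:twoU}
|N_{\Gamma-F}(S)\setminus Z|\ge2|S|-|S\cap U|\qquad\text{for }|S|\le\gamma n.
\end{equation}
Put $U':=N_{\Gamma-F}(U)\setminus Z$. Taking $S=U$ shows that $\Gamma-F$ contains a perfect matching $M_0$ between $U$ and $U'$. Define
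\[
V':=V\setminus(U\cup U'),\qquad \Gamma':=(\Gamma-F)[V'].
\]
Then $Z\subseteq V'$ and $|V'|=n-o(n)$. Applying \eqref{eq:twoU} to $S\cup U$ gives
\begin{equation}\label{eq:posaexp}
|N_{\Gamma'}(S)\setminus Z|\ge2|S|\qquad\text{for all }S\subseteq V'\text{ with }|S|\le\gamma n/2.
\end{equation}
The goal of round $i$ is a Hamilton cycle of $(H_\tau-F)[V']$. In the last round for odd $k$, alternate edges of this cycle together with $M_0$ form a matching of size $\lfloor n/2\rfloor$. In every other round $V'=V$. So completing all rounds proves $\cA_k$.

\subsection{A linear forest and its boosters}
The next two lemmas are deterministic statements about round $i$.

\begin{lemma}\label{lem:forest}
The set $V'$ can be partitioned into at most $\beta n$ paths of $\Gamma'$ which together contain every cherry of color $i$.
\end{lemma}

\begin{proof}
Direct each cherry of color $i$ as $a\to z\to a'$. Obtain $V^+$ from $V'$ by deleting all the vertices $a,z$, and obtain $V^-$ from $V'$ by deleting all the vertices $z,a'$. Then $|V^+|=|V^-|\ge(1-5\mu)n$. Form a bipartite graph between copies of $V^+$ and $V^-$, whose edges are the arcs of the oriented graph $H_\sigma-F$ going from $V^+$ to $V^-$. We claim that it has a matching $M$ with $|M|\ge|V^+|-\beta n/2$.

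If not, K\H onig's theorem gives $A\subseteq V^+$ and $B\subseteq V^-$ with $|A|+|B|\ge|V^+|+\beta n/2$ and no such arc from $A$ to $B$. Then $|A|,|B|\ge\beta n/2$, and $w(A,B)=o(n^2)$ by Lemma~\ref{lem:edges}. The rest of the argument is symmetric in $A$ and $B$, so assume that $|A|\le|B|$.

Suppose first that $|A|\ge\gamma n/4$. We have $|B|\ge n-|A|-5\mu n$ and $|B|\ge n/3$. So \eqref{eq:robust} gives $|\cN(A)\cap B|\ge\nu n/2$, and hence $w(A,B)\ge\nu^2n^2/2$, a contradiction.

Suppose next that $|A|<\gamma n/4$. At least half of the vertices $v\in A$ have $d(v)\ge d_{\lceil|A|/2\rceil}\ge4|A|$. Moreover,
\[
|V\setminus(Z^*\cup B)|\le|V^-\setminus B|+|V\setminus V'|\le|A|.
\]
Each such $v$ therefore has $w(v,B)\ge(1-\theta)d(v)-|A|\ge2|A|$. Thus $w(A,B)\ge|A|^2\ge\beta^2n^2/4$, again a contradiction. This proves the claim.

The arcs of $M$ and of the directed cherries form a digraph on $V'$ with in- and out-degrees at most one. It has $|V^+|-|M|\le\beta n/2$ path components. It has no cycle of length two, because $M$ comes from an orientation and avoids the centres. Its cycles are therefore cycles of $H_\sigma$, and by Lemma~\ref{lem:edges}(b) there are $o(n)$ of them. Delete one arc of $M$ from each cycle.
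\end{proof}

\begin{lemma}\label{lem:boost}
Let $\cC$ be a Hamilton cycle of the complete graph on $V'$ that contains all but at most $r\beta n$ of the cherries of color $i$. Let $e$ be an edge of $\cC$ that lies in no cherry of color $i$. Then there is a set of pairs $xy$ in $V'$, of total weight at least $\gamma^2\beta n^2/16$, with the following property. For each of them, $(\cC-e)\cup\Gamma'\cup\{xy\}$ has a Hamilton cycle that contains all but at most $r$ of the cherries of color $i$ in $\cC$.
\end{lemma}

We call these pairs \emph{boosters}.

\begin{proof}
Let $x\cdots zz^+\cdots y$ be a path with fixed end $x$ and free end $y$, and suppose that $yz\in E(\Gamma')$. The \emph{rotation with pivot $z$} replaces the edge $zz^+$ by $yz$, and makes $z^+$ the free end. If $z^+=y$, nothing changes. A rotation with pivot outside $Z$ destroys no cherry of color $i$.

\medskip\noindent\textbf{Finding many endpoints.}
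This step is P\'osa's argument~\cite{Posa} with restricted pivots. Let $P$ be any path spanning $V'$, with one end fixed. Let $R$ be the set of free ends obtainable from $P$ by sequences of rotations with pivots outside $Z$, including the empty sequence.

We claim that every $z\in N_{\Gamma'}(R)\setminus Z$ is adjacent along $P$ to a vertex of $R$. Every edge deleted by a rotation has an end in $R$. So if the claim fails for $z$, then $z$ has the same neighbors along all the rotated paths as along $P$. Take a rotated path whose free end is adjacent to $z$ in $\Gamma'$, and rotate it with pivot $z$. This puts a $P$-neighbor of $z$ in $R$, a contradiction.

The free end of $P$ has only one neighbor along $P$, so $|N_{\Gamma'}(R)\setminus Z|<2|R|$. By \eqref{eq:posaexp}, $|R|>\gamma n/2$.

Apply this to $P=\cC-e$. At least $\gamma n/4$ of the resulting free ends $x$ are heavy. For each such $x$, take a rotated path ending at $x$, fix $x$, and apply the same argument to the other end. This gives more than $\gamma n/2$ free ends, and by \eqref{eq:Br} at least $\gamma n/4$ of them lie in $B_r(x)$. Let $A_r$ consist of $\lceil\beta n\rceil$ of these. For each $y\in A_r$ we have a path $P_y\subseteq(\cC-e)\cup\Gamma'$ from $x$ to $y$ that spans $V'$ and contains all cherries of color $i$ in $\cC$.

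\medskip\noindent\textbf{Steering the free end.}
Keep $x$ fixed. For $s=r-1,\dots,0$ we construct a set $A_s\subseteq B_s(x)$ of $\lceil\beta n\rceil$ free ends, using $\lceil\beta n\rceil$ cherries at each stage. Call a cherry of color $i$ \emph{available} if it lies in $\cC$ and was not used at an earlier stage for this $x$. Every available cherry will lie in the path of every $y\in A_{s+1}$.

Let $Z'$ be the set of centres of available cherries with both leaves in $B_s(x)$. Of the cherries of color $i$ from Lemma~\ref{lem:cherry}, at most
\[
o(n)+r\beta n+r\lceil\beta n\rceil\le\alpha n/2
\]
are discarded or unavailable. Hence $w(y,Z')\ge\alpha n/2$ for every $y\in A_{s+1}$.

Let $Z''$ be the set of vertices of $Z'$ with a $\Gamma'$-neighbor in $A_{s+1}$. Since $F$ has $O(n)$ edges, Lemma~\ref{lem:edges} gives $w(A_{s+1},Z'\setminus Z'')=o(n^2)$. Therefore
\[
|A_{s+1}|\,|Z''|\ge w(A_{s+1},Z'')\ge|A_{s+1}|\,\alpha n/2-o(n^2),
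\]
so $|Z''|\ge\alpha n/3\ge\lceil\beta n\rceil$.

Choose $\lceil\beta n\rceil$ centres $z\in Z''$. For each of them pick a neighbor $y\in A_{s+1}$, and rotate the path of $y$ with pivot $z$. Whichever way that path traverses the cherry of $z$, the new free end is one of its two leaves, and so it lies in $B_s(x)$. No other cherry is affected. Distinct centres give distinct free ends, which form $A_s$.

\medskip
Each $y\in A_0$ has $w(x,y)\ge\gamma/2$, and its path has lost at most $r$ cherries. Adding $xy$ closes this path into the required cycle. A pair is counted at most twice as $x$ varies, so the total weight is at least $\frac12\cdot\frac{\gamma n}4\cdot\beta n\cdot\frac\gamma2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:host}(b)]
Condition on an outcome of $\mathcal F_j$ in $\mathcal E_j$. The points in $(t_{j-1},t_j]$ on pairs inside $V\setminus Y$ have not been exposed, and all of them give edges of $H_\tau$. In order of arrival, they form a list of independent pairs, each distributed proportionally to $w$. The length of the list is Poisson with mean $\Omega(n\log n)$, because $t_j-t_{j-1}=\Omega(\log n/n)$ and these pairs have total weight $\Omega(n^2)$. Extend the list to an infinite independent sequence.

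In round $i$, join the paths of Lemma~\ref{lem:forest} into a Hamilton cycle $\cC$ of the complete graph on $V'$. Call an edge of $\cC$ \emph{virtual} if it is neither in $\Gamma'$ nor a pair accepted during this round. Initially there are at most $\beta n$ virtual edges.

While there is a virtual edge $e$, read pairs from the sequence until one is a booster for $\cC$ and $e$ that does not lie in $F$. Accept it, and replace $\cC$ by the cycle from Lemma~\ref{lem:boost}. This reduces the number of virtual edges and loses at most $r$ cherries. So there are at most $\beta n$ replacements, and the hypothesis of Lemma~\ref{lem:boost} remains valid throughout.

The pairs that meet $Y$ or lie in $F$ have total weight $o(n^2)$. Hence each pair that is read is accepted with conditional probability at least a positive constant. At most $\ell\beta n$ acceptances are needed over all rounds. By Chernoff's bound, with probability $1-e^{-\Omega(n)}$ we read only $O(n)$ pairs, and all of them belong to the original list. Each round then ends with a Hamilton cycle of $(H_\tau-F)[V']$, as required.
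\end{proof}

\section{The $W$-random graph process}\label{sec:graphon}
Let $w$ be the adjacency matrix of $G\sim G(n,W)$. Then the edges enter $(H_t)$ in uniformly random order, which gives the $W$-random graph process. If instead $w(u,v)=W(X_u,X_v)$ for $u\ne v$, we obtain the $W$-edge-incremental process up to the step at which the pairs of positive weight run out. We first check that both choices of $w$ satisfy the hypotheses of Theorem~\ref{thm:host}.

\subsection{From graphons to weighted hosts}
\begin{lemma}\label{lem:degrees}
Let $W$ satisfy \ref{c2}. For either choice of $w$, the following hold.
\begin{enumerate}[label=(\alph*)]
\item For every $\eta\in(0,1)$, a.a.s.\ $|d(v)-nd_W(X_v)|\le\eta nd_W(X_v)$ for all $v$. In particular, $d_1/n\to d_*$ in probability.
\item For every $K$ there is $\gamma>0$ such that a.a.s.\ $d_i\ge Ki$ for all $i\le\gamma n$.
\end{enumerate}
\end{lemma}
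\begin{proof}
By \ref{c2} and dominated convergence, $C\cL(C)=\int_0^\infty Cg_W(u/C)e^{-u}\,du\to0$ as $C\to\infty$. Given $X_v$, the variable $d(v)$ is a sum of $n-1$ independent $[0,1]$-valued variables with mean $d_W(X_v)$. By Chernoff's bound, (a) fails with probability at most $2n\cL(\eta^2n/20)=o(1)$.

Assume (a) with $\eta=1/2$. If $d_i<Ki$, then at least $i$ vertices have $d_W(X_v)\le2Ki/n$. The latter event has probability at most $\big(en\,g_W(2Ki/n)/i\big)^i$. For small $\gamma$ this is at most $2^{-i}$ for all $i\le\gamma n$, and it tends to zero for each fixed $i$. So its sum over $i\le\gamma n$ tends to zero.
\end{proof}

The next lemma is a standard compactness argument.

\begin{lemma}\label{lem:compact}
Let $A_n,B_n\subseteq[0,1]$ satisfy $\lambda(A_n)\to a$, $\lambda(B_n)\to b$ and $\int_{A_n\times B_n}W\to0$. Then there are sets $A,B$ with $\lambda(A)\ge a$, $\lambda(B)\ge b$ and $W=0$ almost everywhere on $A\times B$. If $A_n$ and $B_n$ are disjoint for every $n$, then $A$ and $B$ may be taken disjoint.
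\end{lemma}
\begin{proof}
Along a subsequence, the indicators of $A_n$ and $B_n$ converge weakly in $L^2$ to functions $f,g\colon[0,1]\to[0,1]$. The integral operator with kernel $W$ is compact, so $\iint f(x)W(x,y)g(y)\,dx\,dy=0$. Take $A:=\{f>0\}$ and $B:=\{g>0\}$. In the disjoint case $f+g\le1$. We may then split $A\cap B$ into two parts of measures at least $\int_{A\cap B}f$ and $\int_{A\cap B}g$, and keep the first only in $A$ and the second only in $B$.
\end{proof}

Both choices of $w$ converge to $W$ in cut distance, in probability~\cite[Lemma~10.16]{Lov}. Suppose that \ref{c2} holds. By Lemma~\ref{lem:degrees} and a diagonal argument, there are sets $\mathcal W_n$ of weight functions such that a.a.s.\ $w\in\mathcal W_n$, and such that every sequence $w_n\in\mathcal W_n$ satisfies \ref{P1}, has $d_1/n\to d_*$, and converges to $W$ in cut distance. Call such a sequence \emph{typical}. If a statement about $(H_t)$ holds a.a.s.\ along every typical sequence, then it holds a.a.s.\ for the random $w$. To see this, choose $w_n\in\mathcal W_n$ with nearly the largest failure probability.

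Along a typical sequence, any $A_n,B_n\subseteq V$ correspond to subsets of $[0,1]$ of measures $|A_n|/n$ and $|B_n|/n$, over whose product $W$ has integral $w_n(A_n,B_n)/n^2+o(1)$. These subsets are disjoint if $A_n$ and $B_n$ are. So Lemma~\ref{lem:compact} also applies to vertex sets with $w_n(A_n,B_n)=o(n^2)$.

\begin{lemma}\label{lem:transfer}
Under \ref{c1} and \ref{c2}, every typical sequence satisfies \ref{P2}. Under \ref{c1}--\ref{c3}, it satisfies \ref{P3}.
\end{lemma}
\begin{proof}
If \ref{P2} fails, then Lemma~\ref{lem:compact}, applied along a subsequence, contradicts \ref{c1}. If \ref{P3} fails, it gives sets $A,B$ of positive measure with $\lambda(A)+\lambda(B)\ge1$ and $W=0$ almost everywhere on $A\times B$. By \ref{c1}, the set $I:=A\cap B$ has positive measure. By symmetry, $W=0$ almost everywhere on $I\times(A\cup B)$, and $\lambda(A\cup B)\ge1-\lambda(I)$. Choose $A'\subseteq I$ of measure $a:=\min\{\lambda(I),1/2\}$, and then $B'\subseteq(A\cup B)\setminus A'$ of measure $1-2a$. These sets violate \ref{c3}.
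\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:ham} and~\ref{thm:incr}(a)]
Apply Theorem~\ref{thm:host} along typical sequences, using Lemma~\ref{lem:transfer}. By \eqref{eq:window}, minimum degree $k$ is a.a.s.\ reached by the time $t_+=o(1)$. In particular, it is reached within the range of Theorem~\ref{thm:host}(a), and using only pairs of positive weight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
We first show that $\rho_W>0$, for which we may assume that $d_*>0$. Any sets $A,B$ in the definition of $\kappa_W$ have measure at most $1-d_*$. If $\kappa_W=0$, Lemma~\ref{lem:compact} therefore gives disjoint sets of measure at least $d_*$ each and of total measure one, between which $W$ vanishes. This contradicts \ref{c1}.

Let $w$ be the adjacency matrix of $G$. For $\rho'\in(0,1)$, define $T$ by $1-e^{-T}=\rho'$. Then $H_T$ keeps each edge of $G$ independently with probability $\rho'$. By Hoeffding's inequality, along a typical sequence a.a.s.
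\[
e(H_T)=(\rho'+o(1))e(G)\qquad\text{and}\qquad\delta(H_T)=(\rho'd_*+o(1))n.
\]

For (a), choose $\rho<\rho'<\rho_W$. It suffices to show that along every typical sequence, a.a.s.\ $\kappa(H_t)=\delta(H_t)$ for all $t\le T$. Otherwise Proposition~\ref{prop:conn} gives, for infinitely many $n$, a partition $V=A_n\cup B_n\cup D_n$ with $|A_n|,|B_n|>\gamma n$, $|D_n|\le(\rho'd_*+o(1))n$ and $w_n(A_n,B_n)=o(n^2)$. Lemma~\ref{lem:compact} then gives disjoint sets $A,B$ of positive measure, between which $W$ vanishes, with $1-\lambda(A)-\lambda(B)\le\rho'd_*$. If $d_*=0$, this contradicts \ref{c1}. If $d_*>0$, it contradicts $\rho'<\kappa_W/d_*$.

For (b), choose $\rho_W<\rho'<\rho$. Then $\kappa_W<\rho'd_*$, so there are sets $A,B$ as in the definition of $\kappa_W$ with $1-\lambda(A)-\lambda(B)<\rho'd_*$. A.a.s.\ the vertices with types outside $A\cup B$ separate $G$ and number fewer than $\delta(H_T)$. Also a.a.s.\ $H_T\subseteq G_m$ for all $m\ge\rho\,e(G)$. For these $m$ we get $\kappa(G_m)\le\kappa(G)<\delta(H_T)\le\delta(G_m)$.

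The last assertion follows from (a), since \eqref{eq:window} gives $\tau_k=o(n^2)$ a.a.s.
\end{proof}

\subsection{A counterexample without the tail condition}
\begin{proof}[Proof of Theorem~\ref{thm:incr}(b)]
We use the graphon $W(x,y):=\mathbf 1\{x/2\le y\le2x\}$, which appears in~\cite{HV} for a different purpose. Let $I_j:=(2^{-j-1},2^{-j}]$ for $j\ge0$. Then $W=1$ on $I_j\times I_j$, and $W=0$ on $I_j\times I_{j'}$ when $|j-j'|\ge2$. Since $W$ has positive integral over each $I_j\times I_{j+1}$, it is connected.

Let $M\ge2k$ be a large constant, and choose $q$ with $M\le n\lambda(I_q)<2M$. With probability bounded away from zero, exactly $k+1$ types lie in $(0,2^{-q}]$ and all of them lie in $I_{q+1}$. Condition on this event. For $1\le i\le q$, the number of types in $I_{q-i}$ is binomial with mean at least $2^{i-1}M$. By Chernoff's bound, with probability at least $1-\sum_{i\ge1}e^{-2^{i-1}M/8}\ge1/2$, each of these intervals contains at least $k+1$ types.

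In that case the pairs of positive weight form a graph of minimum degree at least $k$, in which the vertices with types in $I_{q+1}$ form a component. The process adds all these pairs before any other. So it reaches minimum degree $k$ while still disconnected.
\end{proof}

\subsection{Location and sharpness of the transition}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $w$ be the adjacency matrix of $G$, and put $\Sigma(C):=\sum_ve^{-Cd_W(X_v)}$. This variable has mean $n\cL(C)$, and its variance is at most its mean. By Lemma~\ref{lem:degrees}(a), for each fixed $\eta\in(0,1)$, a.a.s.
\begin{equation}\label{eq:sandwich}
\Sigma((1+\eta)nt)\le\Lambda(t)\le\Sigma((1-\eta)nt)\qquad\text{for all }t>0.
\end{equation}
If $t\to0$ and $nt\to\infty$, then $e(H_t)=(1+o(1))\,t\|W\|_1n^2/2$ a.a.s. So it suffices to work in continuous time.

Suppose that $\cL(2C)/\cL(C)\to0$. The function $\phi:=-\log\cL$ is concave. Hence, for fixed $\eps\in(0,1/2)$, both $\phi((1+\eps)C)-\phi(C)$ and $\phi(C)-\phi((1-\eps)C)$ are at least $\eps(\phi(2C)-\phi(C))$, which tends to infinity. Thus, in probability,
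\[
\Sigma((1-\eps)C_n)\to\infty\qquad\text{and}\qquad\Sigma((1+\eps)C_n)\to0.
\]
Also $C_n\to\infty$ and $C_n/n=C_n\cL(C_n)\to0$. Apply \eqref{eq:mindeg} conditionally on $w$, together with \eqref{eq:sandwich} for a small $\eta$. It follows that a.a.s.\ $\delta(H_t)=0$ at $t=(1-2\eps)C_n/n$, and $\delta(H_t)\ge k$ at $t=(1+2\eps)C_n/n$. This gives the stated limit for $\tau_k$.

Conversely, suppose that $\cL(2C)\ge c\,\cL(C)$ for some $c>0$ along a sequence $C\to\infty$. For each such $C$, choose $n$ with $1/4\le n\cL(C)\le1/2$. Then $n\to\infty$ and $C/n\to0$. Use \eqref{eq:sandwich} with $\eta=1/10$.

At $t=1.2\,C/n$ we have $\Lambda(t)\le\Sigma(C)$ a.a.s. So $H_t$ has an isolated vertex with probability at most $1/2+o(1)$. At $t=1.8\,C/n$ we have $\Lambda(t)\ge\Sigma(2C)$ a.a.s. The mean of $\Sigma(2C)$ is at least $c/4$, so by the Paley--Zygmund inequality $\Sigma(2C)\ge c/8$ with probability bounded away from zero. By \eqref{eq:mindeg}, this second graph $H_t$ has an isolated vertex with probability bounded away from zero.

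Put $m:=\|W\|_1nC/2$. Along our sequence of values of $n$, both $\tau_1\le1.3\,m$ and $\tau_1\ge1.7\,m$ have probability bounded away from zero. So no sequence $m_n$ as in the theorem exists.
\end{proof}

\section{Discussion and open problems}\label{sec:open}
\noindent\textbf{Growing numbers of Hamilton cycles.}
We have proved Theorem~\ref{thm:ham} only for fixed $k$. In contrast with Theorem~\ref{thm:conn}, it cannot hold for all $k\le c\log n$ with an absolute constant $c>0$. To see this, split $[0,1]$ into sets $A,B$ with $\lambda(A)=1/3$. Let $W$ be $0$ on $A\times A$, $1$ between $A$ and $B$, and $\eps$ on $B\times B$. This graphon satisfies \ref{c1}--\ref{c3}. For $k=\lfloor c\log n\rfloor$, a.a.s.\ minimum degree $k$ is reached by time $C\log n/n$, where $C$ depends only on $c$. At that time at most $\eps Cn\log n$ edges join two vertices with types in $B$, while every Hamilton cycle uses at least $(1/3-o(1))n$ such edges. For small $\eps$, property $\cA_k$ therefore fails. Does Theorem~\ref{thm:ham} hold for all $k=o(\log n)$? For pseudorandom hosts, a logarithmic range is obtained in~\cite{CCIW}.

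\medskip
\noindent\textbf{The edge-incremental process.}
Theorem~\ref{thm:incr} shows that condition \ref{c2} is sufficient for the conjecture of Hladk\'y and Viswanathan and cannot simply be dropped. We do not know exactly which connected graphons satisfy the conjecture. In our counterexample the neighborhoods of low-degree types overlap heavily, so the second-order decorrelation condition of~\cite{GKP} may be relevant.

\end{document}
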